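\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\bZ{\mathbb Z}
\def\bF{\mathbb F}
\def\bQ{\mathbb Q}
\def\rH{\mathrm H}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cU{\mathcal U}
\def\fp{\mathfrak p}
\def\fm{\mathfrak m}
\def\eps{\varepsilon}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title{Greenberg's conjecture for function fields}
\author{Claude}
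\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Greenberg's pseudo-nullity conjecture for the $p$-class groups of all totally real function fields of characteristic $p$. We deduce that class numbers have bounded $p$-part along a dense open set of $\bZ_p$-extensions, and we settle the pseudo-nullity question for Taelman's class modules of cyclotomic fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $K$ a totally real number field. Greenberg's conjecture \cite{GR1} predicts that the $p$-part of the class number stays bounded in the cyclotomic $\bZ_p$-extension of $K$. For $K=\bQ(\mu_p)^+$ it would follow from the Kummer-Vandiver conjecture, for which it is the usual substitute. Its generalized form \cite[Conjecture 3.5]{GR2} predicts that the unramified Iwasawa module of the compositum of all $\bZ_p$-extensions of any number field is pseudo-null. Both forms are open.

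Over function fields a substitute is really needed, since Angl\`es and Taelman \cite{AT1} have shown that the Kummer-Vandiver statement of \cite{TA2} is false. The purpose of this paper is to show that Greenberg's conjecture survives.

Here is the setting. Let $k$ be a global function field of characteristic $p$, and let $S$ and $\Sigma$ be disjoint non-empty finite sets of places of $k$. They play the roles of the $p$-adic and of the archimedean places. For a finite separable extension $K/k$ let $O_K$ be the ring of functions regular away from $\Sigma$. We call $K$ \emph{totally real} if $\Sigma$ splits completely in $K$. Let $\tilde k$ be the compositum of all $\bZ_p$-extensions of $k$ which are unramified outside $S$ and in which $\Sigma$ splits completely. For a separable algebraic extension $L/k$ put
\[
	X(L)=\varprojlim\, \bZ_p\otimes \Pic O_E,
\]
the limit being taken for the norm maps over the finite subextensions $E$ of $L/k$.

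The basic example, which we call the \emph{Carlitz case}, is $k=\bF_q(T)$, $\Sigma=\{\infty\}$ and $S=\{P\}$, for a prime $P$ of $A=\bF_q[T]$. Then $\tilde k$ is the pro-$p$ part of the field of $P$-power torsion points of the Carlitz module. It is the analogue of the cyclotomic $\bZ_p$-extension of $\bQ$.

\begin{question}\label{Q1}
Is $X(K\tilde k)$ pseudo-null for every totally real $K$?
\end{question}

In the Carlitz case this is the analogue of the first conjecture, and for $K=k$ it is the analogue of the generalized one. As $\tilde k$ contains many $\bZ_p$-extensions, one can also ask for the original conclusion.

\begin{question}\label{Q2}
Assume that $S$ consists of one place and that $K$ is totally real. For which $\bZ_p$-extensions $\bigcup_n k_n\subset\tilde k$ is the $p$-part of $|\Pic O_{Kk_n}|$ bounded?
\end{question}

Our main result is that \emph{the answer to Question \ref{Q1} is always yes} (Theorem \ref{thmGGC}). The extension $K/k$ need not be Galois, it may be wildly ramified, and $p=2$ is allowed. We deduce that the class numbers in Question \ref{Q2} have bounded $p$-part for a dense open set of $\bZ_p$-extensions (Theorem \ref{thmlines}). For the real cyclotomic field $K_P^+$ this set consists of all $\bZ_p$-extensions in $\tilde k$ if and only if the Kummer-Vandiver condition $p\nmid|\Pic O_{K_P^+}|$ holds (Theorem \ref{thmKV}). For example, for
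\[
	P=T^4+T^2-1\in\bF_3[T]
\]
there are exceptional $\bZ_3$-extensions.

Finally we consider Taelman's class modules, which are the subject of the counterexamples of \cite{AT1}. In the $P$-cyclotomic tower their even $Q$-part is pseudo-null for every prime $Q\neq P$. Their even $P$-part is pseudo-null only when it is zero (Theorem \ref{thmH}).

The closest earlier result is the ``discrete Greenberg conjecture'' proved by Angl\`es and Tavares Ribeiro \cite{ATR}. It concerns a generic class module which interpolates tame characters of $\bF_q(T)$, and not a tower of fields. For towers, Angl\`es, Bandini, Bars and Longhi \cite{ABBL} have proved a main conjecture and a Ferrero-Washington theorem for the divisor class groups of the Carlitz cyclotomic fields, and Bley and Popescu \cite{BP} have extended the main conjecture to other base fields. For the Iwasawa theory of class modules see \cite{KO} and the work of Higgins discussed there.

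The idea of the proof is to show that a Selmer class does not lift to first order when its coefficients are twisted by a general character of $\Gal(\tilde k/k)$. This is the strategy of the generic vanishing theorem of Green and Lazarsfeld \cite{GL}. The obstruction is a cup product, and cup products were related to Greenberg's conjecture by McCallum and Sharifi \cite{MS}. The point here is that in characteristic $p$ this cup product is as non-degenerate as possible (Proposition \ref{propcup}). Through Artin-Schreier theory this comes down to Kronecker's approximation theorem. That step has no counterpart for number fields.

\section{Notation}

\subsection{Towers}\label{sstowers}
All homomorphisms and cochains are continuous. For a place $v$ we write $k_v$ for the completion, $O_v$ for its valuation ring and $G_v$ for its absolute Galois group. Put $\Gamma=\Gal(\tilde k/k)$. Since $\Pic O_k$ is finite, class field theory gives
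\begin{equation}\label{eqcft}
	\Hom(\Gamma,\bQ_p)=\Big\{\psi\colon \prod_{v\in S}O_v^\times\to\bQ_p \ :\ \psi(O_k^\times)=0\Big\}.
\end{equation}
The group $O_k^\times$ is finitely generated, and the group of one-units of $k_v$ is a product of countably many copies of $\bZ_p$. So the inertia group in $\Gamma$ of each $v\in S$ has infinite rank.

The letter $k'$ always denotes a subfield of $\tilde k$ with $\Gal(k'/k)\cong\bZ_p^e$ and $1\leq e<\infty$. A statement holds for \emph{sufficiently large} $k'$ if it holds for all $k'$ containing some fixed such field.

A module over an Iwasawa algebra is \emph{pseudo-null} if it is killed by two elements that have no common non-unit factor. For a finitely generated module over a Noetherian Iwasawa algebra this is the usual notion, and it means that the greatest common divisor of the Fitting ideal is a unit.

\subsection{Cohomology with compact support}\label{sscoh}
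Let $B=S\sqcup\Sigma\sqcup S'$ be a finite set of places, $k_B$ the maximal extension of $k$ unramified outside $B$, and $G=\Gal(k_B/k)$. We fix embeddings of $k_B$ in the separable closures $k_v^{\mathrm s}$, and hence maps $G_v\to G$.

Affine curves and fields of characteristic $p$ have $p$-cohomological dimension at most $1$ \cite[X, 5.1]{SGA4}. In particular, cocycles of $G$ and of $G_v$ lift along surjections of pro-$p$ modules. For a finite $p$-primary $G$-module $M$, let $\rH^i_c(M)$ be the cohomology with compact support of the corresponding sheaf on the complement of $B$. By \cite[II.2.3]{MI} it vanishes for $i\neq1,2$, and we have an exact sequence
\begin{multline}\label{eqseq}
	0\to M^G\to\bigoplus_{v\in B}M^{G_v}\to \rH^1_c(M)\to \rH^1(G,M)\\
	\to\bigoplus_{v\in B}\rH^1(G_v,M)\to \rH^2_c(M)\to0.
\end{multline}
Over the algebraic closure of the constant field, cohomology with compact support is finite \cite[XIV]{SGA4}. The Hochschild-Serre sequence therefore shows that $\rH^1_c(M)$ and $\rH^2_c(M)$ are finite and of the same order.

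By passing to the limit, (\ref{eqseq}) extends to $G$-modules that are finitely generated over a complete Noetherian local ring $R$ with finite residue field of characteristic $p$. On such modules $\rH^1(G_v,-)$ and $\rH^2_c$ are right exact, and $\rH^2_c(M)$ is finitely generated over $R$.

A \emph{coefficient field} $F$ is a finite extension of $\bF_p$ or of $\bQ_p$. For a finite-dimensional representation $V$ of $G$ over $F$ we again have (\ref{eqseq}), and
\begin{equation}\label{eqeuler}
	\dim \rH^1_c(V)=\dim \rH^2_c(V)<\infty.
\end{equation}

\section{Deformation of Selmer groups}

\subsection{An approximation theorem}

\begin{proposition}\label{propapprox}
Let $M$ be a $G$-module which is finitely generated over $R$. For $v\in S$ let $N_v\subset M$ be an $R[G_v]$-submodule. If the $N_v$ together generate $M$ as an $R[G]$-module, then the map
\[
	\bigoplus_{v\in S}\rH^1(G_v,N_v)\to \rH^2_c(M)
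\]
is surjective.
\end{proposition}

For $N_v=M$ this is well known, compare \cite{HA}. We will use it with $N_v$ of rank one.

\begin{proof}
By right exactness and Nakayama's lemma we may assume that $M$ is a finite $\bF_p$-vector space. Let $\cO\subset k$ be the ring of functions regular outside $B$, and $\cO^{\mathrm s}$ its integral closure in $k_B$. Put
\[
	\cM=(M\otimes\cO^{\mathrm s})^G,\qquad
	\cM_v=(M\otimes k_v^{\mathrm s})^{G_v},\qquad
	\cN_v=(N_v\otimes k_v^{\mathrm s})^{G_v}.
\]
By Galois descent $\cM$ is a projective $\cO$-module, and
\[
	\cM\otimes_\cO k_B=M\otimes k_B,\qquad \cM\otimes_\cO k_v=\cM_v,\qquad
	\cN_v\otimes_{k_v} k_v^{\mathrm s}=N_v\otimes k_v^{\mathrm s}.
\]
The Artin-Schreier sequence, tensored with $M$, gives a surjection $\cM_v\to \rH^1(G_v,M)$. Its kernel is open, because it contains the elements whose coordinates in a basis of $M$ have absolute value less than $1$. These surjections send $\cM$ to global classes and $\cN_v$ to classes coming from $N_v$. Hence it suffices to show that
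\[
	\cM+\bigoplus_{v\in S}\cN_v\quad\text{is dense in}\quad\bigoplus_{v\in B}\cM_v.
\]

By Serre duality, a character of the right-hand side which vanishes on $\cM$ has the form
\[
	(m_v)_v\mapsto\sum_{v\in B}\Tr\Res_v\big(\lambda(m_v)\,\eta\big)\in\bF_p,
\]
where $\eta$ is a fixed nonzero differential of $k$ and $\lambda\colon\cM\to k$ is $\cO$-linear. Suppose that it also vanishes on $\cN_v$ for all $v\in S$. Since $\cN_v$ is a $k_v$-subspace, $\lambda$ vanishes on $\cN_v$. After extension of scalars $\lambda$ gives a $G$-equivariant map $M\to k_B$. Its kernel is a $G$-submodule containing every $N_v$, so $\lambda=0$.
\end{proof}

For $F$ a coefficient field or $F=\bZ_p$, let $\Psi(F)$ be the group of homomorphisms $G\to F$ that vanish on $G_v$ for all $v\in B\smallsetminus S$.

\begin{corollary}\label{corchar}
The restriction map from $\Hom(G,\bZ_p)$ to $\bigoplus_{v\in B\smallsetminus S}\Hom(G_v,\bZ_p)$ is surjective, and so is $\Psi(\bZ_p)\to\Psi(\bF_p)$.
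\end{corollary}

\begin{proof}
For the first claim take $M=N_v=\bZ_p$. An element of $\Psi(\bF_p)$ lifts to some $\psi\colon G\to\bZ_p$, whose restrictions at $B\smallsetminus S$ are divisible by $p$. By the first claim they can be removed by subtracting an element of $p\Hom(G,\bZ_p)$.
\end{proof}

In particular, each element of $\Psi(F)$ factors through some $\Gal(k'/k)$.

\subsection{Selmer groups}
Fix a place $P\in S$. Let $V$ be a representation of $G$ over a coefficient field $F$, and choose finite-dimensional subspaces $L_v\subset \rH^1(G_v,V)$ for $v\in B\smallsetminus S$. Let $\Sel(V)$ be the space of tuples $x=(c,(z_v)_{v\in S})$, with $c\colon G\to V$ a cocycle and $z_v\in V$, such that
\begin{enumerate}
\item[(a)] $c(g)=gz_v-z_v$ for all $v\in S$ and $g\in G_v$, and $z_P=0$;
\item[(b)] the class of $c|_{G_v}$ lies in $L_v$ for all $v\in B\smallsetminus S$.
\end{enumerate}
The normalization $z_P=0$ takes the place of dividing by coboundaries. Let $\Ob(V)$ be the cokernel of $\bigoplus L_v\to \rH^2_c(V)$.

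\begin{lemma}\label{lemdim}
We have
\[
	\dim\Ob(V)-\dim\Sel(V)=\sum_{v\in B\smallsetminus S}\big(\dim V^{G_v}-\dim L_v\big).
\]
\end{lemma}

\begin{proof}
Let $\Sel_0(V)$ be the Selmer group for the conditions $L_v=0$. It is an extension of the space of locally trivial classes in $\rH^1(G,V)$ by $(\bigoplus_{v\in S}V^{G_v})/V^G$. So (\ref{eqseq}) gives
\[
	\dim \rH^1_c(V)=\dim\Sel_0(V)+\sum_{v\in B\smallsetminus S}\dim V^{G_v},
\]
as well as an exact sequence
\[
	0\to\Sel_0(V)\to\Sel(V)\to\bigoplus L_v\to \rH^2_c(V)\to\Ob(V)\to0.
\]
Now use (\ref{eqeuler}).
\end{proof}

\subsection{The cup product}\label{sscup}
Let $F[\eps]$ be the ring of dual numbers. For $\psi\in\Psi(F)$ let $V_\psi$ be the twist of $V\otimes F[\eps]$ by the character $1+\eps\psi$. For $v\in B\smallsetminus S$ we have $V_\psi=V\oplus\eps V$ as $G_v$-modules, and we give $V_\psi$ the local conditions $L_v\oplus\eps L_v$.

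Let $x=(c,(z_v))\in\Sel(V)$. Lift $c$ to a cocycle $c+\eps b$ with values in $V_\psi$. This means that
\begin{equation}\label{eqb}
	b(gh)=b(g)+gb(h)+\psi(g)\,gc(h).
\end{equation}
Define cocycles $b_v\colon G_v\to V$ by
\[
	b_v(g)=b(g)-\psi(g)\,gz_v\quad(v\in S),\qquad b_v(g)=b(g)\quad(v\in B\smallsetminus S).
\]
Since $b$ is unique up to a global cocycle, the class of $(b_v)_v$ in $\Ob(V)$ depends only on $\psi$ and $x$. We denote it by $\psi\cup x$. It is bilinear, and it has the following two properties.
\begin{enumerate}
\item[(i)] If $x$ lifts to $\Sel(V_\psi)$ then $\psi\cup x=0$.
\item[(ii)] The map $\eps\colon\Ob(V)\to\Ob(V_\psi)$ kills $\psi\cup x$.
\end{enumerate}
Both follow from the fact that the local class of $c+\eps b$ is $\eps b_v$ at $v\in S$, and $c|_{G_v}+\eps b_v$ at the other places of $B$.

\begin{proposition}\label{propcup}
\leavevmode
\begin{enumerate}
\item If the values of $c$ and the $z_v$ generate $V$ as an $F[G]$-module, then $\psi\mapsto\psi\cup x$ maps $\Psi(F)$ onto $\Ob(V)$.
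\item If $V$ is absolutely irreducible, then the cup product maps $\Psi(F)$ onto $\Hom_F(\Sel(V),\Ob(V))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W=V\oplus F$ be the extension defined by $c$, so that
\[
	g(y,a)=(gy+ac(g),a).
\]
For $v\in S$ the vector $e_v=(-z_v,1)$ is fixed by $G_v$, and it spans the kernel of the $G_v$-equivariant projection
\[
	\pi_v\colon W\to V,\qquad (y,a)\mapsto y+az_v.
\]
Since $ge_P-e_P=(c(g),0)$ and $e_P-e_v=(z_v,0)$, the $e_v$ generate $W$. By Proposition \ref{propapprox} the groups $\rH^1(G_v,Fe_v)$ span $\rH^2_c(W)$. (If $F$ is $p$-adic, apply it to the $G$-stable lattice generated by the $e_v$, and invert $p$.)

Let cocycles $\beta_v\colon G_v\to V$ be given for all $v\in B$. By the above there is a cocycle $(u,\psi)\colon G\to W$ whose local class at each $v\in B$ is that of $(-\beta_v,0)$, up to a class with values in $Fe_v$ when $v\in S$. Then $\psi$ is a homomorphism, it lies in $\Psi(F)$, and
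\[
	u(gh)=u(g)+gu(h)+\psi(h)c(g).
\]
It follows that $b=\psi c-u$ satisfies (\ref{eqb}). For $v\in S$ we find $b_v=-\pi_v(u,\psi)$, which is cohomologous to $\beta_v$. For $v\in B\smallsetminus S$ there is a $(y,a)\in W$ with
\[
	b_v(g)=-u(g)=\beta_v(g)-(gy-y)-ac(g),
\]
so the classes of $b_v$ and $\beta_v$ agree modulo $L_v$. Hence $\psi\cup x$ is the class of $(\beta_v)_v$. This proves the first claim.

For the second, let $x_1,\ldots,x_r$ be a basis of $\Sel(V)$, and view it as one element of $\Sel(V^r)$. Any proper submodule of $V^r$ is killed by a map $(y_j)\mapsto\sum a_jy_j$ with $a_j\in F$ not all zero. Since $\sum a_jx_j\neq0$, the first claim applies to $V^r$.
\end{proof}

\subsection{Pencils}
All these constructions commute with finite extensions of $F$.

\begin{corollary}\label{corpencil}
Let $V_1,\ldots,V_n$ be absolutely irreducible, and assume $\dim\Sel(V_j)<\dim\Ob(V_j)$ for all $j$. After a finite extension of $F$ there are $\psi_1,\psi_2\in\Psi(F)$ such that, for all $j$ and all nonzero $(a_1,a_2)\in\overline F{}^2$, the cup product with $a_1\psi_1+a_2\psi_2$ is an injection
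\[
	\overline F\otimes\Sel(V_j)\to\overline F\otimes\Ob(V_j).
\]
The same holds with the opposite strict inequalities and surjections.
\end{corollary}

\begin{proof}
Choose a finite-dimensional $\Psi_0\subset\Psi(F)$ which maps onto each $\Hom(\Sel(V_j),\Ob(V_j))$. For each $j$ the condition is Zariski open in $\Psi_0^2$, since the projective line is proper. It is non-empty, because multiplication by any nonzero linear form injects the binary forms of degree $r-1$ into those of degree $r$. So these open sets have a common point. For surjections, transpose.
\end{proof}

\begin{lemma}\label{lemfitt}
Let $M$ be a finitely generated $F[[s_1,s_2]]$-module. Assume that for all nonzero $(a_1,a_2)\in\overline F{}^2$ the base change of $M$ to $\overline F[\eps]$ along $s_i\mapsto a_i\eps$ is killed by $\eps$. Then every common divisor of the elements of $\Fitt M$ is a unit.
\end{lemma}

\begin{proof}
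Take a minimal presentation of $M$, with $r$ generators. The hypothesis says that the linear part of its matrix has rank $r$ at every nonzero $(a_1,a_2)$. So the leading forms of the nonzero $r\times r$ minors have no common zero on the projective line. The leading form of a common divisor divides all of them, and is therefore constant.
\end{proof}

\section{Pseudo-nullity}\label{secGGC}

In this section $K$ is totally real. We choose $B$ so that $K\subset k_B$, and write $G_K=\Gal(k_B/K)$. For any topological $G$-module we define $\Sel$ using the zero condition at $\Sigma$ and the unramified classes at $S'$. The unramified classes in $\rH^1(G_v,V)$ form a space of dimension $\dim V^{G_v}$. So if $V\neq0$ and the $G_v$ with $v\in\Sigma$ act trivially on $V$, then Lemma \ref{lemdim} gives
\begin{equation}\label{eqexcess}
	\dim\Ob(V)-\dim\Sel(V)=|\Sigma|\dim V>0.
\end{equation}

\subsection{A universal module}\label{ssY}
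Put $\Lambda=\bZ_p[[\Gal(K\tilde k/K)]]$ and $\Lambda(k')=\bZ_p[[\Gal(Kk'/K)]]$. The group $G_K$ acts on every $\Lambda$-module. For a compact or discrete $\Lambda$-module $M$, define $\Sel_K(M)$ as above, with $K$ in place of $k$. Its elements are tuples $(c,(z_w))$, with $w$ running over the places above $S$, where $c$ vanishes on the decomposition groups above $\Sigma$ and on the inertia groups above $S'$.

Let $Y$ be the compact $\Lambda$-module generated by symbols $c(g)$ and $z_w$, subject to the relations defining $\Sel_K$. Then
\[
	\Sel_K(M)=\Hom_\Lambda(Y,M).
\]
Since $\Pic O_K$ is finite, so is $\Sel_K(\bF_p)$, and hence $Y$ is finitely generated. Put $Y(k')=\Lambda(k')\otimes_\Lambda Y$. If $\kappa\colon\Gamma\to R^\times$ is a character, then Shapiro's lemma, applied globally and locally, gives
\begin{equation}\label{eqshapiro}
	\Hom_\Lambda(Y,R(\kappa))=\Sel\big(R[G/G_K](\kappa)\big).
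\end{equation}
Here and below $(\kappa)$ denotes the twist by $\kappa$.

By class field theory $X(Kk')$ is the Galois group of the maximal abelian unramified pro-$p$ extension of $Kk'$ which is split above $\Sigma$. Restricting the universal cocycle gives a $\Lambda$-linear map
\[
	X(Kk')\to Y(k').
\]

\begin{lemma}\label{lemXY}
The kernel of this map is generated by one element for each place $w$ of $K$ above $S$, and this element is fixed by the decomposition group of $w$. The same holds for $X(K\tilde k)\to Y$.
\end{lemma}

\begin{proof}
The decomposition groups above $S$ in $X(Kk')$ lie in the kernel, and they generate a submodule of the stated form. Let $\xi\colon X(Kk')\to\bQ_p/\bZ_p$ be a character that kills them. We must show that $\xi$ factors through $Y(k')$.

Let $M$ be the Pontryagin dual of $\Lambda(k')$. It has no higher cohomology for any closed subgroup of $\Gal(Kk'/K)$. By inflation-restriction, $\xi$ is obtained from a cocycle $c\colon G_K\to M$ by restricting to $Kk'$ and evaluating at $1$. For the same reason $c$ is a coboundary at every $w$ above $S$. After changing $c$ by a coboundary we get an element of $\Sel_K(M)$, that is, a character of $Y(k')$ which induces $\xi$. The argument applies equally to $\tilde k$.
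\end{proof}

Let $f_{k'}\in\Lambda(k')$ be the greatest common divisor of $\Fitt Y(k')$. Fitting ideals commute with base change, so for $k'\subset k''$ the image of $f_{k''}$ divides $f_{k'}$.

\subsection{Points of characteristic $p$}

\begin{proposition}\label{propmu}
There is a $k'$ such that $p$ does not divide $f_{k'}$.
\end{proposition}

\begin{proof}
Let $F$ be a finite field so large that the composition factors $V_j$ of $F[G/G_K]$ are absolutely irreducible. By (\ref{eqexcess}) and Corollary \ref{corpencil} we may assume that there is a $\psi\in\Psi(F)$ whose cup product is injective on every $\Sel(V_j)$.

By Corollary \ref{corchar} we can write $\psi=\sum a_i\psi_i$ with $a_i\in F$ and $\psi_i\in\Psi(\bZ_p)$. By the same corollary there is an $\eta\colon G\to\bZ_p$ which is zero at $\Sigma$, and unramified and nonzero at each place of $S'$. The character
\[
	\kappa=(1+t^2)^{\eta}\prod_i(1+a_it)^{\psi_i}\colon G\to F[[t]]^\times
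\]
factors through some $\Gal(k'/k)$. It is congruent to $1+t\psi$ modulo $t^2$, and it has infinite order on $G_v$ for $v\in S'$.

We claim that $\Sel(V((t))(\kappa))=0$ for every subquotient $V$ of $F[G/G_K]$. By (\ref{eqshapiro}) the claim implies that the kernel of $\kappa\colon\Lambda(k')\to F[[t]]$ is not in the support of $Y(k')$. This kernel contains $p$, so the proposition follows.

First let $V=V_j$, and suppose that $x=(c,(z_v))$ is a nonzero element. Scale $x$ so that it has values in $V[[t]]$ and is nonzero modulo $t$. On the inertia group at $v\in S'$ the cocycle $c$ is the coboundary of some $y\in V((t))$. As this group acts coefficientwise, $c$ is there also the coboundary of the part of $y$ in $V[[t]]$. On $G_v$ with $v\in\Sigma$ the cocycle vanishes. So $x$ modulo $t^2$ is an element of $\Sel(V_\psi)$ lifting a nonzero element of $\Sel(V)$. This contradicts property (i) of \S\ref{sscup}.

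Now let $0\to V'\to V\to V''\to0$ be exact, and assume the claim for $V'$ and $V''$. Then any $x\in\Sel(V((t))(\kappa))$ has values in $V'((t))(\kappa)$. For $v\in S'$, none of the three twisted modules has nonzero $G_v$-invariants, since $\kappa$ has infinite order on $G_v$. Therefore the unramified class of $x$ at $v$ is zero, and it is already zero with coefficients in $V'((t))(\kappa)$. At $\Sigma$ the cocycle vanishes identically. Hence $x\in\Sel(V'((t))(\kappa))=0$.
\end{proof}

\subsection{Points of characteristic zero}

\begin{proposition}\label{propY}
$Y(k')$ is pseudo-null for sufficiently large $k'$.
\end{proposition}

\begin{proof}
Let $k_0$ be a field as in Proposition \ref{propmu}. Choose $k_1\supset k_0$ so that the image $f$ of $f_{k_1}$ in $\Lambda(k_0)$ has as few prime factors as possible, counted with multiplicity. Then for every $k'\supset k_1$ the image of $f_{k'}$ equals $f$ up to a unit. The map $\Lambda(k')\to\Lambda(k_0)$ is local, so it suffices to show that $f$ is a unit.

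Suppose that it is not. Since $p\nmid f$, the Weierstrass preparation theorem gives a character $\kappa$ of $\Gal(Kk_0/K)$, with values in a finite extension $F$ of $\bQ_p$, such that $\kappa(f)=0$. After enlarging $F$ we can extend $\kappa$ to $\Gal(k_0/k)$, and write
\[
	V=F[G/G_K](\kappa)
\]
as a direct sum of absolutely irreducible representations. Each of them satisfies (\ref{eqexcess}). Choose $\psi_1,\psi_2$ for them as in Corollary \ref{corpencil}, and choose $k'\supset k_1$ such that $\psi_1$ and $\psi_2$ factor through $\Gal(k'/k)$. Taylor expansion at $\kappa$ gives a ring homomorphism
\[
	\Lambda(k')\to F[[s_1,s_2]],\qquad
	\gamma\mapsto\kappa(\gamma)\exp\big(s_1\psi_1(\gamma)+s_2\psi_2(\gamma)\big).
\]
Let $M$ be the base change of $Y(k')$ along this map.

Let $(a_1,a_2)\neq0$ have coordinates in a finite extension $F'$ of $F$, and put $\psi=a_1\psi_1+a_2\psi_2$. By (\ref{eqshapiro}), the homomorphisms from $M$ to $F'$ and to $F'[\eps]$ are the elements of $\Sel(V)$ and of $\Sel(V_\psi)$, taken over $F'$. By property (i), no nonzero homomorphism $M\to F'$ lifts to $F'[\eps]$. So $M\otimes F'[\eps]$ has no free summand, and is killed by $\eps$. Lemma \ref{lemfitt} now shows that $f_{k'}$ maps to a unit of $F[[s_1,s_2]]$. But the constant term of its image is zero, because $\kappa(f)=0$.
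\end{proof}

\begin{theorem}\label{thmGGC}
Let $K$ be a totally real finite extension of $k$. Then $X(K\tilde k)$ is pseudo-null over $\bZ_p[[\Gal(K\tilde k/K)]]$. Moreover, for sufficiently large $k'$ the module $X(Kk')$ is finitely generated and pseudo-null over $\bZ_p[[\Gal(Kk'/K)]]$.
\end{theorem}

\begin{proof}
For $w$ above $S$ let $I_w\subset\Lambda$ be the ideal generated by the $\gamma-1$ with $\gamma$ in the decomposition group of $w$. By Lemma \ref{lemXY} the modules $X(Kk')$ are finitely generated, and the ideal
\[
	J=\Fitt Y\cdot\prod_wI_w
\]
kills them, as well as $X(K\tilde k)$. For sufficiently large $k'$ the image of $J$ in $\Lambda(k')$ lies in no prime of height one. Indeed, this holds for $\Fitt Y$ by Proposition \ref{propY}, and for $I_w$ as soon as the decomposition group in $\Gal(Kk'/K)$ has rank at least $2$ (see \S\ref{sstowers}). So $J$ contains two elements whose images in $\Lambda(k')$ are coprime. Since $\Lambda\to\Lambda(k')$ is local, they have no common non-unit factor in $\Lambda$ either.
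\end{proof}

\section{$\bZ_p$-extensions}

We now assume $S=\{P\}$. A $\bZ_p$-extension $k_\infty=\bigcup k_n$ inside $\tilde k$ is cut out by a nonzero $\psi\in\Hom(\Gamma,\bQ_p)$, unique up to a scalar. By (\ref{eqcft}) it is ramified at $P$. We give the set of these extensions the usual topology, in which a basic open set consists of all extensions with a prescribed $n$-th layer. For the passage from pseudo-nullity to generic $\bZ_p$-extensions of number fields, see Kataoka \cite{KA}.

\subsection{Units}
Let $L$ be totally real and let $S_L$ be the set of its places above $P$. Using (\ref{eqcft}) we define
\[
	r_\psi\colon\bQ_p\otimes O_L^\times\to\bQ_p^{S_L},\qquad
	u\mapsto\big(\psi(\Nm_{L_w/k_P}u)\big)_w.
\]
Its image lies in the hyperplane $Z_L$ of vectors whose coordinates sum to zero.

\begin{lemma}\label{lemunits}
The $\bZ_p$-extensions for which $r_\psi$ has image $Z_L$ form a dense open set.
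\end{lemma}

\begin{proof}
The map $r_\psi$ is linear in $\psi$, and the condition is that some minor is nonzero. So it suffices to find one such $\psi$. Using norms we may replace $L$ by its Galois closure, with group $\Delta$. Then $r_\psi$ is $\Delta$-equivariant.

By the unit theorem, $(\bQ_p\otimes O_L^\times)\oplus\bQ_p$ is isomorphic to $\bQ_p[\Delta]^{|\Sigma|}$. Hence there is an equivariant surjection $r\colon\bQ_p\otimes O_L^\times\to Z_L$. Fix $w\in S_L$, and let $E\subset L$ be its decomposition field, so that $E\subset k_P$. The $w$-coordinate of $r$ has the form $\lambda\circ\Nm_{L/E}$ for a linear form $\lambda$ on $\bQ_p\otimes O_E^\times$. This form kills $O_k^\times$, because $Z_L^\Delta=0$.

An element of $E$ which is a $p$-th power in $k_P$ is a $p$-th power in $E$. So the map from $\bZ_p\otimes O_E^\times$ to the torsion-free group of one-units of $k_P$ is injective modulo $p$, and therefore injective (this is Leopoldt's conjecture for function fields, see \cite{KI}). Hence $\lambda$ extends to a homomorphism $\psi\colon O_P^\times\to\bQ_p$ that kills $O_k^\times$, and then $r_\psi=r$.
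\end{proof}

\subsection{Iwasawa's formula}
Suppose that $Lk_\infty/L$ is totally ramified at all places of $S_L$. Let $\gamma$ generate its Galois group, and put $\nu_m=(\gamma^{p^m}-1)/(\gamma-1)$ and $X=X(Lk_\infty)$. Let $X_0$ be the kernel of $X\to X(L)$. The usual argument \cite[\S13.3]{WA}, applied to extensions that are split above $\Sigma$, shows that the $m$-th layer $L_m$ satisfies
\begin{equation}\label{eqiwasawa}
	X(L_m)=X/\nu_mX_0,
\end{equation}
and that $X_0=(\gamma-1)X$ if $|S_L|=1$.

\begin{lemma}\label{lemfinite}
If moreover $r_\psi$ has image $Z_L$, then $X/(\gamma^{p^m}-1)X$ is finite for all $m$.
\end{lemma}

\begin{proof}
By (\ref{eqiwasawa}) the group $X/\nu_mX$ is finite, so it suffices to treat $m=0$. We have $X/(\gamma-1)X=\Gal(M/Lk_\infty)$ for an abelian extension $M/L$. Let $\varphi\colon\Gal(M/L)\to\bQ_p$ be a homomorphism. The inertia group at $w\in S_L$ injects into $\Gal(Lk_\infty/L)$, so on this group $\varphi=a_w\psi$ for some $a_w\in\bQ_p$. By the reciprocity law the vector $(a_w)_w$ is orthogonal to the image of $r_\psi$. Hence all $a_w$ are equal, say to $a$. Then $\varphi-a\psi$ factors through the finite group $\Pic O_L$, and is zero. So $\Gal(M/L)$ has rank one.
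\end{proof}

\begin{theorem}\label{thmlines}
Assume that $S$ consists of one place, and let $K$ be totally real. The $\bZ_p$-extensions $k_\infty\subset\tilde k$ for which the $p$-part of $|\Pic O_{Kk_n}|$ is bounded form a dense open set.
\end{theorem}

\begin{proof}
Fix a $\bZ_p$-extension. For $n$ large, $Kk_{n+1}$ has degree $p$ over $L=Kk_n$ and is ramified at all places of $S_L$. Let $\cU$ be the set of $\bZ_p$-extensions containing $k_{n+1}$. Formula (\ref{eqiwasawa}) applies to $L$ and every member of $\cU$.

\emph{Openness.} This is Fukuda's argument \cite{FU}. If the $p$-parts are bounded, then for $n$ large we have $|X(L_1)|=|X(L)|$. For every member of $\cU$ this gives $\nu_1X_0=X_0$. So $X_0=0$ by Nakayama's lemma, and the $p$-parts are eventually constant.

\emph{Density.} By Lemma \ref{lemunits} we can shrink $\cU$ to a non-empty open set to which Lemma \ref{lemfinite} applies. We use the notation of section \ref{secGGC} for the field $L$. Choose a $k'$ of rank $e\geq2$ which contains a member of $\cU$ and for which $Y(k')$ is pseudo-null. Put $\Gamma'=\Gal(Lk'/L)$.

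The support of $Y(k')$ contains only finitely many primes $\fp$ of height two. For each of them the closed subgroup
\[
	\Gamma_\fp=\{\sigma\in\Gamma' : \sigma-1\in\fp\}
\]
has rank at most $2$. The elements $\sigma\in\Gamma'$ which are not $p$-th powers and which fix some member of $\cU$ form a non-empty open set. Choose such a $\sigma$ outside all $\Gamma_\fp$ of rank less than $e$. Its fixed field is $Lk''$, where $k''$ has rank $e-1$ and contains a member of $\cU$, and we have
\[
	Y(k'')=Y(k')/(\sigma-1)Y(k').
\]

If $e\geq3$, then no $\fp$ contains $\sigma-1$, so $Y(k'')$ is again pseudo-null. We may therefore assume $e=2$. Then $k''\in\cU$, and every $\fp$ containing $\sigma-1$ has $\Gamma_\fp$ open. So the support of $Y(k'')$ lies in the zero locus of $\gamma^{p^m}-1$ for some $m$. By Lemma \ref{lemXY} the same holds for $X(Lk'')$. This module is then finite by Lemma \ref{lemfinite}, and we conclude with (\ref{eqiwasawa}).
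\end{proof}

\section{Kummer-Vandiver}

From now on we are in the Carlitz case. Let $K_P$ be the field of $P$-torsion points of the Carlitz module, and $K_P^+$ its maximal totally real subfield. Their degrees over $k$ are prime to $p$, and $P$ is totally ramified in $K_P\tilde k$.

\begin{theorem}\label{thmKV}
For $K=K_P^+$ the following are equivalent:
\begin{enumerate}
\item $p$ does not divide $|\Pic O_K|$;
\item the $p$-part of $|\Pic O_{Kk_n}|$ is bounded along every $\bZ_p$-extension $k_\infty\subset\tilde k$.
\end{enumerate}
\end{theorem}

\begin{proof}
If the first condition holds, then $X/(\gamma-1)X=X(K)=0$, so $X=0$.

Assume that it fails, and take $B=\{P,\infty\}$. Let $V$ be an irreducible quotient of the $\bF_p[\Gal(K/k)]$-module $\bF_p\otimes\Pic O_K$. Then $V=(R/p)(\chi)$, where $\chi$ is a character of $\Gal(K/k)$ and $R=\bZ_p[\chi]$. We have $\chi\neq1$, since $\Pic A=0$. The prime of $O_K$ above $P$ is principal, being generated by the norm of a torsion point. So class field theory and inflation-restriction give a nonzero cocycle $c_1\colon G\to V$ vanishing on $G_P$ and $G_\infty$. Its values generate $V$. By Proposition \ref{propcup}(1) with $F=\bF_p$, and Corollary \ref{corchar}, the map
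\begin{equation}\label{eqonto}
	\Hom(\Gamma,\bZ_p)\to \rH^2_c(V),\qquad\varphi\mapsto\varphi\cup c_1
\end{equation}
is surjective.

Choose $u\in R$ such that for all $n\geq1$
\[
	u^{p^{n-1}}=1+p^na_n\quad\text{with }a_n\in R^\times.
\]
For odd $p$ take $u=1+p$. For $p=2$ take $u=1+2a$ with $a\not\equiv0,1\pmod 2$, which is possible because $\chi\neq1$.

We construct homomorphisms $\psi_n\colon\Gamma\to\bZ_p$ and compatible cocycles
\[
	c_n\colon G\to(R/p^n)(\chi u^{\psi_n})
\]
vanishing on $G_P$ and $G_\infty$, starting with $\psi_1=0$. Lift $c_n$ to a cocycle $c'$ modulo $p^{n+1}$, for the same character. Its restrictions to $G_P$ and $G_\infty$ take values in $p^nR/p^{n+1}R\cong V$, and define a class $o\in \rH^2_c(V)$. Let $\varphi\in\Hom(\Gamma,\bZ_p)$, and let $b$ satisfy (\ref{eqb}) for $\varphi$ and $c_1$. Then $c'+p^na_nb$ is a cocycle for $\chi u^{\psi_{n+1}}$, where
\[
	\psi_{n+1}=\psi_n+p^{n-1}\varphi.
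\]
Its local restrictions define the class $o+a_n(\varphi\cup c_1)$. By (\ref{eqonto}) we can choose $\varphi$ so that this class is zero. Subtracting a global cocycle with values in $p^nR/p^{n+1}R$ then makes both restrictions coboundaries of elements of that module. The one at $\infty$ is zero, as $G_\infty$ acts trivially, and the one at $P$ can be removed by a global coboundary. This gives $c_{n+1}$.

Since $\Hom(\Gamma,\bF_p)$ is infinite and $\rH^2_c(V)$ is finite, in the first step we can take $\varphi$ nonzero modulo $p$. Then $\psi=\lim\psi_n$ is nonzero, and cuts out a $\bZ_p$-extension $k_\infty$. The cocycle $\lim c_n$ is nonzero and vanishes on $G_P$, which surjects onto $\Gal(Kk_\infty/k)$. So its restriction to $Kk_\infty$ is a nonzero homomorphism $X(Kk_\infty)\to R$. Hence $X(Kk_\infty)$ is infinite, and the second condition fails.
\end{proof}

\subsection{An example}
Let $q=3$ and consider the prime
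\[
	P=T^4+T^2-1=(T^2-1)^2+1
\]
(compare \cite{IS}). The field $E=k(\sqrt P)$ lies in $K_P^+$. It has genus one and six rational places: two above each of $T=1$, $T=-1$ and $\infty$. The unit $T^2-1+\sqrt P$ shows that the difference of the two infinite places has order $2$. So $\Pic O_E$ has order $3$, and $3$ divides $|\Pic O_{K_P^+}|$. By Theorems \ref{thmlines} and \ref{thmKV}, the $\bZ_3$-extensions along which the $3$-part of $|\Pic O_{K_P^+k_n}|$ is unbounded form a non-empty, closed and nowhere dense set.

\section{Class modules}

Let $C$ be the Carlitz module. For a finite separable extension $L/k$ put $L_\infty=\prod_{w\mid\infty}L_w$. The class module of $L$ is the finite $A$-module \cite{TA1}
\[
	H(O_L)=\frac{C(L_\infty)}{C(O_L)+\exp_C L_\infty}.
\]
Let $K/k$ be Galois, with group $\Delta$ of order prime to $p$, and let $Q$ be a prime of $A$. We put
\[
	\cH(k')=\varprojlim\, A_Q\otimes_AH(O_{KE}),
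\]
the limit being taken for the trace maps over the finite subextensions $E$ of $k'/k$. This is a module over $A_Q[[\Gal(k'/k)]]$, with an action of $\Delta$.

The group $G_\infty$ acts on the Carlitz period, and hence on all torsion points of $C$, through a character $G_\infty\to\bF_q^\times$. We call an irreducible representation $\rho$ of $\Delta$ over $\overline\bF_q$ \emph{odd} if $G_\infty$ acts on it by this scalar character, and \emph{even} otherwise. Let $\cH^+(k')$ be the sum of the even isotypical components. For $K=K_P$ this is the convention of \cite{AT2}, and the statement disproved in \cite{AT1} is that $H(O_{K_P})^+$ has trivial $P$-part.

We write $\Cl$ for the group of divisor classes of degree zero, and put $h_P^-=|\Cl K_P|/|\Cl K_P^+|$.

\begin{theorem}\label{thmH}
\leavevmode
\begin{enumerate}
\item If $Q\neq P$, then $\cH^+(k')$ is pseudo-null for sufficiently large $k'$.
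\item If $Q=P$ and $K=K_P$, then for every $k'$ the module $\cH^+(k')$ is zero if $p\nmid h_P^-$, and is not pseudo-null if $p\mid h_P^-$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $B$ consist of $P$, $Q$, $\infty$ and the places that ramify in $K$. For $L=KE$ let $O_{L,B}$ be the ring of functions regular outside $B$. Strong approximation gives
\[
	L_\infty/O_L=\Big(\bigoplus_{w\mid B}L_w\Big)\Big/\Big(O_{L,B}+\bigoplus_{w\mid B,\ w\nmid\infty}O_w\Big).
\]
The Kummer sequence of $C$ identifies $C(O_{L,B})/Q^m$ with $\rH^1(G_L,C[Q^m])$, and $C(L_w)/Q^m$ with $\rH^1(G_w,C[Q^m])$. Since $\exp_CL_\infty$ is divisible, we obtain an exact sequence
\begin{equation}\label{eqH}
	\bigoplus_{w\mid B,\ w\nmid\infty}C(O_w)/Q^m\to \rH^2_c\big(C[Q^m]\otimes_{\bF_q}\bF_q[G/G_L]\big)\to H(O_L)/Q^m\to0.
\end{equation}
It consists of finite groups and is compatible with traces.

Let $N(k')$ be the limit over $E$ and $m$ of the cokernels obtained by omitting the places above $P$ on the left. It is finitely generated and surjects onto $\cH(k')$. It also commutes with base change from $k'$ to a subfield, because $\rH^2_c$ is right exact and traces on local integers are surjective in unramified extensions.

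Extend scalars from $A/Q$ to a sufficiently large finite field $F$, and fix an even $\rho$. Let $N_\rho(k')=(\rho^*\otimes N(k'))^\Delta$, and put $V=C[Q]\otimes_{A/Q}\rho^*$.

\emph{Case 1: $Q\neq P$.}
For a finite place $v\in B\smallsetminus\{P\}$ put $\cO_v=O_K\otimes_AO_v$. The map $C(\cO_v)/Q\to C(K\otimes k_v)/Q$ is injective, since $Q$ acts on $C$ by a monic polynomial. So
\[
	L_v=\big(\rho^*\otimes C(\cO_v)/Q\big)^\Delta
\]
is a subspace of $\rH^1(G_v,V)$. Similarly $V^{G_v}=(\rho^*\otimes C(\cO_v)[Q])^\Delta$.

The virtual representation $[M/QM]-[M[Q]]$ of $\Delta$ does not change when an $A[\Delta]$-module $M$ is replaced by a submodule of finite index. The $v$-adic Carlitz logarithm and the normal basis theorem show that $C(\cO_v)$ has a submodule of finite index isomorphic to $O_v[\Delta]$. Hence $\dim L_v-\dim V^{G_v}$ is $\dim\rho$ for $v=Q$, and zero otherwise. Taking $L_\infty=0$, Lemma \ref{lemdim} gives
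\[
	\dim\Sel(V)-\dim\Ob(V)=\dim\rho-\dim V^{G_\infty}>0,
\]
as $\rho$ is even.

Choose $\psi_1,\psi_2$ as in the surjective case of Corollary \ref{corpencil}. By Corollary \ref{corchar} there is a character
\[
	\kappa\colon\Gal(k_0/k)\to F[[s_1,s_2]]^\times,\qquad
	\kappa\equiv1+s_1\psi_1+s_2\psi_2\pmod{(s_1,s_2)^2},
\]
where $k_0\subset\tilde k$ is a $\bZ_p^e$-extension in which $B\smallsetminus\{P\}$ splits completely. For $k'\supset k_0$ let $M$ be the base change of $N_\rho(k')$ along $\kappa$. Its further base change along $s_i\mapsto a_i\eps$ is $\Ob(V_\psi)$, with $\psi=\pm(a_1\psi_1+a_2\psi_2)$, the sign depending on the convention in Shapiro's lemma. For $(a_1,a_2)\neq0$ this module is killed by $\eps$, by property (ii) of \S\ref{sscup}. By Lemma \ref{lemfitt} the greatest common divisor of $\Fitt N_\rho(k')$ maps to a unit under a local homomorphism, and so it is a unit.

\emph{Case 2: $Q=P$ and $K=K_P$.}
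The extension $k'/k$ is infinite, abelian and totally ramified at $P$. Its upper ramification groups are open, hence non-trivial, so the differents of its finite layers tend to zero $P$-adically. Therefore the traces to a fixed layer of the local integers of higher layers tend to zero, and the left-hand term of (\ref{eqH}) vanishes in the limit. Thus $\cH(k')=N(k')$.

Let $R=A_P[[\Gal(k'/k)]]$, with maximal ideal $\fm$, and take $F=A/P$. We have $N_\rho(k')=\rH^2_c(\mathbb T)$, where $\mathbb T$ is free of rank one over $R$ and $\mathbb T/\fm\mathbb T=V$. This module needs $r=\dim \rH^2_c(V)$ generators. By right exactness
\[
	\Tor_1^R\big(\rH^2_c(\mathbb T),F\big)=\ker\big(\rH^2_c(\fm\mathbb T)\to \rH^2_c(\mathbb T)\big),
\]
which is a quotient of $\rH^1_c(V)$. So by (\ref{eqeuler}) it needs at most $r$ relations, and its Fitting ideal is principal. It is therefore zero if $r=0$, and not pseudo-null if $r>0$.

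As $\rho$ runs over the even characters, $V$ runs over the characters of $\Delta$ that are non-trivial on $G_\infty$. These are also non-trivial on $G_P$, so they do not occur in the divisors of $K_P$ supported above $B$. Hence (\ref{eqseq}) and class field theory give $\rH^1_c(V)=\Hom_\Delta(\Cl K_P,V)$. These groups all vanish if and only if $p\nmid h_P^-$.
\end{proof}

\subsection{An example}
Let $q=3$ and $P=T^3-T^2+1$, the prime from which the counterexample of \cite{AT1} is built. It divides the Bernoulli-Goss polynomial $\beta(13)$, so $3$ divides $h_P^-$ (see \cite{AT1} and \cite{GS}). The computations of \cite[\S2]{TA2} show that $P$ itself satisfies the Kummer-Vandiver statement. Nevertheless, by Theorem \ref{thmH} the even $P$-part of $H(O_{K_Pk_n})$ is unbounded along every $\bZ_3$-extension in $\tilde k$. So for class modules, in contrast with Theorem \ref{thmKV}, the Kummer-Vandiver property does not go up the tower.

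\end{document}
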